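\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\begin{document}

\title{A Staircase of High-Harmonic Plateaus in a Phasonically Driven Quasicrystalline Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaking one sublattice of a bichromatic optical lattice drives the phason of a quasicrystal, and above a threshold velocity this produces a plateau of multiphoton resonances. The threshold has been estimated only to first order in the secondary lattice depth $V_S$. We prove for the continuum single-particle model that it is the first of an infinite sequence, so that plateaus persist to arbitrarily small velocity. In a deep lattice the $m$th plateau begins at $1/m$ of the known threshold. There a weak secondary lattice drives complete $n$-photon Rabi oscillations at a rate proportional to $V_S^m J_n(mK)$, with $K$ the modulation index, where the first-order estimate is exponentially small in $n$. Incommensurability keeps this coupling nonzero at every order. A nonperturbative bound, valid for all initial states in the lowest band and all band-limited waveforms, shows that the power $V_S^m$ is optimal.
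\end{abstract}

\maketitle

Sliding one of two incommensurate lattices past the other moves a quasicrystal along its phason coordinate. Cold atoms give dynamical access to this coordinate~\cite{singh,neely}, and phasonic driving has been used for spectroscopy~\cite{raj}, to switch localization on and off~\cite{shimasaki}, and to emulate irradiated quantum Hall systems~\cite{bai}. These applications depend on knowing when the drive lifts atoms out of the lowest band. Rajagopal \textit{et al.}~\cite{raj} observed that it does so through a plateau of multiphoton resonances reaching twelfth order. They estimated the amplitude $\alpha_\mathrm{th}$ at which the plateau appears from the Bessel expansion of the moving potential. That estimate is linear in the depth of the moving lattice. Below $\alpha_\mathrm{th}$ it gives couplings exponentially small in the photon number, much like the sharp onsets found for other lattice drives~\cite{weinberg,straeter}. Rigorous theories of slow driving give exponentially small upper bounds on interband transfer~\cite{nenciu,joye,gulden}, but do not determine these resonances or their strengths.

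Here we derive the plateau thresholds at every order in the secondary lattice depth, keeping all bands of the continuum model. The observed plateau turns out to be the top step of an infinite staircase. We obtain the asymptotic strength of the multiphoton lines on each step, show that no selection rule removes them, and prove a matching limit on how fast a drive can empty the band. The work is analytical, and complete proofs are given in the Supplemental Material.

We use the single-particle Hamiltonian of Ref.~\cite{raj}. With $\hbar=1$ and atomic mass $M$,
\begin{equation}
\begin{aligned}
H(t)&=H_0+g\left(e^{iqx-i\phi(t)}+e^{-iqx+i\phi(t)}\right),\\
H_0&=-\frac{1}{2M}\frac{d^2}{dx^2}+\frac{V_P}{2}\cos(2k_Px),
\end{aligned}
\label{H}
\end{equation}
where $g=V_S/4$ and $q=2k_S$. Throughout, $V_P>0$ is arbitrary and $q/k_P$ is irrational. The propagator is $U(t)$, and the Bloch states $|b,k\rangle$ of $H_0$ have energies $E_b(k)$, $b=0,1,\dots$. Shaking the secondary lattice with amplitude $A$ gives
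\begin{equation}
\phi(t)=K\sin\omega t,\qquad K=qA,\qquad \Omega\equiv K\omega .
\label{drive}
\end{equation}
The peak Doppler shift $\Omega$ is the peak lattice velocity times $q$. The experiment scaled $A=2\pi C\alpha/\omega$ with a constant $C$, so that $\Omega=4\pi k_SC\alpha$. Fixing the dimensionless amplitude $\alpha$ thus fixes $\Omega$, and $\alpha_\mathrm{th}$ is the value at which $\Omega$ equals the interband transition energy.

The origin of the staircase is simple. Each scattering from the moving lattice transfers momentum $q$ and energy up to about $\Omega$, however many drive quanta make up that energy. An atom that scatters $m$ times can gain $m\Omega$. We therefore define
\begin{equation}
\begin{aligned}
\Delta_j&=\min_k\,[E_1(k+jq)-E_0(k)],\\
m&=\min\{j\ge1:\ j\Omega>\Delta_j\}.
\end{aligned}
\label{order}
\end{equation}
If $\Delta$ is the band gap and $w$ the width of the lowest band, then $\Delta\le\Delta_j\le\Delta+w$. Hence $m$ is finite for every $\Omega>0$ and diverges as $\Omega\to0$. The thresholds are
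\begin{equation}
\alpha_j=\frac{\Delta_j}{4\pi k_SC\,j}\approx\frac{\alpha_\mathrm{th}}{j}.
\label{thresholds}
\end{equation}
At $V_P=20E_{R,P}$, with $E_{R,P(S)}=k_{P(S)}^2/2M$, the ratio $w/\Delta$ is of order $10^{-3}$. The underlying process is a lattice version of the velocity-tuned resonances of laser spectroscopy~\cite{kyrola} and of higher-order Bragg scattering~\cite{mueller}. Its amplitude between bands $b$ and $b'$ is
\begin{equation}
\mathcal M_m^{b'b}(k)=\langle b',k+mq|e^{iqx}G_{m-1}e^{iqx}\cdots G_1e^{iqx}|b,k\rangle ,
\label{M}
\end{equation}
where $G_j=(\mathcal E_j-H_0)^{-1}$ acts at quasimomentum $k+jq$ and $\mathcal E_j=(1-j/m)E_b(k)+(j/m)E_{b'}(k+mq)$. We abbreviate $\mathcal M_m=\mathcal M_m^{10}$ and $D(k)=E_1(k+mq)-E_0(k)$.

Energy counting does not show that these transitions take place. The amplitude (\ref{M}) might cancel, and the Floquet spectrum of a quasicrystal is crowded with competing resonances. The following statement settles both points.

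Fix any $\Omega>0$ other than the threshold values $\Delta_j/j$, take $m$ from Eq.~(\ref{order}), and measure energies in units of $\Delta$. Let $d=m-\lceil\Delta/\Omega\rceil\ge0$, which vanishes except in windows of relative width at most $w/\Delta$ next to the thresholds. Fix exponents $p'\ge p>(3+d)/2$. The quasimomenta with $D(k)<m\Omega$ form a nonempty open set. Take any $k$ in it, apart from countably many exceptions. \textit{Then there is a set of integers $n$ of density one with the following property. For each such $n$ and each coupling $n^{-p'}\le g\le n^{-p}$, a drive (\ref{drive}) with a suitable frequency, $n\omega=D(k)+o(n^{-2})$, gives}
\begin{align}
|\langle 1,k+mq|U(t)|0,k\rangle|^2&=\sin^2(\Gamma_nt)+o(1),\label{rabi}\\
\Gamma_n&=g^m\,|\mathcal M_m(k)\,J_n(mK)|\,[1+o(1)],\label{rate}
\end{align}
\textit{as $n\to\infty$, uniformly for $0\le t\le ng^{-m}$. Moreover $\Gamma_n\ge c\,g^m/(\sqrt n\ln n)$ for some $c>0$.}

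This is our first main result. The time window contains many complete Rabi cycles. The Bessel function has argument $mK$ in place of $K$, and with $\cos\vartheta=D/m\Omega$ it behaves as~\cite{watson}
\begin{equation}
J_n(mK)\simeq\sqrt{\frac{2}{\pi n\tan\vartheta}}\,
\cos\!\left[n(\tan\vartheta-\vartheta)-\frac{\pi}{4}\right].
\label{debye}
\end{equation}
The lines therefore form a plateau whose envelope falls only as $n^{-1/2}$. For $m=1$ this is the plateau of Ref.~\cite{raj}. For $m\ge2$ the drive is below the known threshold, where the first-order coupling $gJ_n(K)$ implies a transfer time exponential in $n$. Equation~(\ref{rabi}) gives complete transfer in a time polynomial in $n$. Unlike the multiple plateaus of harmonic emission from solids, which are attributed to successive conduction bands~\cite{solids}, all the steps here connect the same two bands.

The survival of every order is enforced by incommensurability. \textit{For every $m\ge1$ and every pair of bands, $\mathcal M_m^{b'b}(k)$ has at most finitely many zeros and poles in the Brillouin zone.} The bands are sheets of a single analytic function of $k$~\cite{kohn}. Because $q/k_P$ is irrational, the initial and final states have different branch points, and their band indices can be changed independently by analytic continuation. If the amplitude vanished identically for one pair of bands, it would vanish for all pairs. At high energy, however, it tends to the nonzero Bragg amplitude of a free atom. The relaxed selection rule seen in Ref.~\cite{raj} thus extends to all bands and all orders.

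We next ask whether another initial state or waveform could empty the band at lower order in $V_S$. Let $P$ project onto the lowest band, and let $Q=1-P$. Allow any real waveform whose Doppler shift $u=\dot\phi$ is analytic on the closed strip $0\le\mathrm{Im}\,t\le\tau$, with $|u|\le\bar\Omega$ there. \textit{For any integer $m\ge1$ such that}
\begin{equation}
\delta\equiv\min_{0\le j<m}(\Delta_j-j\bar\Omega)>2V_S,
\label{delta}
\end{equation}
\textit{the infinite lattice obeys, at all times $t\ge0$,}
\begin{equation}
\begin{aligned}
\|QU(t)P\|\le{}&\frac{4V_S}{\delta}+t\,\delta\left(\frac{2V_S}{\delta}\right)^{m}\\
&+t\,\frac{V_S}{2}\,e^{-(\delta-2V_S)\tau}.
\end{aligned}
\label{bound}
\end{equation}

This is our second main result. The square of the left side bounds the excited fraction for every initial state in the lowest band, extended or localized. No limit is taken, and $V_S$ may far exceed the bandwidth $w$. The first term is a dressing that does not accumulate. The second is the $m$th plateau. The third contains the exponential tails of all the plateaus whose thresholds have not been reached. The proof builds an almost invariant subspace, as in superadiabatic theory~\cite{nenciu,joye} and in wave-operator bounds for static perturbations~\cite{burgarth}, but does so by a flow in imaginary time that tracks each momentum transfer separately.

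For the sinusoid one may take $\bar\Omega=\Omega\cosh\omega\tau$. The same value serves for every real $u$ with $|u|\le\Omega$ and spectrum within $[-\omega,\omega]$~\cite{boas}. Now take $m$ from Eq.~(\ref{order}), with $\Omega$ not a threshold, and let $\omega\tau$ be a small constant. Then $\delta$ stays positive as $\omega\to0$, and the last term of Eq.~(\ref{bound}) is exponentially small in $n$. In the regime of Eq.~(\ref{rabi}), the shortest time $T$ in which any state loses half of its lowest-band population is therefore pinned from both sides:
\begin{equation}
c_1\,g^{-m}\ \le\ T\ \le\ c_2\,g^{-m}\sqrt n\,\ln n .
\label{twosided}
\end{equation}
Since $p$ can be arbitrarily large, neither bound admits a different power of $g$. No waveform with the same peak velocity and bandwidth improves on the power reached by the sinusoid.

These results suggest a direct test. Between $\alpha_\mathrm{th}/2$ and $\alpha_\mathrm{th}$, high-order lines should have Rabi frequencies proportional to $V_S^2$ and should fade near the zeros of $J_n(2K)$. For a rough idea of their size, we insert the parameters of Ref.~\cite{raj} into Eq.~(\ref{rate}), treating the wells as harmonic. At $n=12$ and $K=7$, or $\alpha\approx0.58\,\alpha_\mathrm{th}$, the first-order coupling is about $2\pi\times1$~Hz and the second-order coupling about $2\pi\times7$~Hz. The latter accumulates a phase of order one in the 16~ms drive used there. This is only an estimate, since that experiment lies outside the weak-coupling regime in which Eq.~(\ref{rate}) is proved.

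Several questions remain open. Equation~(\ref{rabi}) concerns a single Bloch state and excludes $k=0$, where the transfers $\pm mq$ are degenerate. Exact line shapes in the localized regime would need a different argument, although Eq.~(\ref{bound}) applies there. We have not optimized the constants in that bound, and we have neglected interactions. For Floquet engineering with phasons~\cite{shimasaki,bai}, Eq.~(\ref{twosided}) shows that lowering the frequency at fixed peak velocity does not give the exponential protection suggested by the first-order estimate. Lowering the velocity through one more threshold gains a further power of $V_S$.

In conclusion, we have shown that the phasonic high-harmonic plateau is the first of infinitely many. We have located their thresholds, derived their weak-coupling line strengths, excluded selection rules at every order, and proved that the resulting power of the secondary lattice depth is optimal.

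\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material for `A Staircase of High-Harmonic Plateaus in a Phasonically Driven Quasicrystalline Lattice'}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Analytic continuation of the Bloch bands}

Let $h(k)=(k-i\,d/dx)^2/2M+(V_P/2)\cos2k_Px$ act on functions of period $a=\pi/k_P$, with the cell average as inner product. Its eigenvalues are $E_b(k)$, its normalized eigenfunctions $u_{b,k}$, and its eigenprojectors $P_b(k)$. We write $h_j=h(k+jq)$.

We use two published facts. First, all gaps of the Mathieu equation are open~\cite{ince}. Second, the following holds for a symmetric periodic potential with open gaps~\cite{kohn}. For complex $k$ the eigenvalues of $h(k)$ are the roots of $F(E)=2\cos ka$, where $F$ is entire. The bands are analytic near the real axis and are branches of one multivalued function. Its only singularities are square-root branch points, which lie off the real axis on the lines $\mathrm{Re}\,k\in k_P\mathbb Z$ and join each band to the next. Away from these points the eigenvalues are simple, so the projectors continue analytically with them.

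\subsection{Independent exchange of bands}

The branch points of $E_b(k+jq)$ lie on the lines $\mathrm{Re}\,k\in k_P\mathbb Z-jq$. Since $q/k_P$ is irrational, different $j$ give disjoint lines. Fix finitely many values of $j$. Move along the real axis to a line belonging to one of them, encircle a branch point within a thin vertical strip about that line, and return. This loop replaces $E_b(k+jq)$ by a neighboring band of our choice. It leaves the band functions with the other values of $j$ unchanged, since they are single valued in the strip.

One consequence is that $D(k)$ is not constant. Another is that none of the ratios
\begin{equation}
\chi_{bj}(k)=\frac{E_b(k+jq)-E_0(k)}{D(k)},\qquad (b,j)\ne(0,0),\,(1,m),
\label{chi}
\end{equation}
is constant. Indeed, a constant value $\chi$ would mean
\[
E_b(k+jq)-\chi E_1(k+mq)-(1-\chi)E_0(k)\equiv0 .
\]
If $j\ne0,m$, a loop changes the first term alone. If $j=0$, then $\chi\neq0$ and a loop changes the second term alone. If $j=m$, then $\chi\ne1$ and a loop changes the third term alone. In each case two different bands would have to coincide. The $\chi_{bj}$ are thus nonconstant and real analytic, so all of them are irrational outside a countable set of $k$.

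\subsection{Absence of selection rules}

For real $k$, $|\mathcal M_m^{b'b}(k)|$ is the norm of
\begin{equation}
\mathsf M(k)=P_{b'}(k+mq)\,(\mathcal E_{m-1}-h_{m-1})^{-1}\cdots(\mathcal E_1-h_1)^{-1}P_b(k).
\end{equation}
We first evaluate it at high energy. Fix $k_0$ with $k_0+jq\notin k_P\mathbb Z$ for $0\le j\le m$, and let $k=k_0+2k_P\ell$ with integer $\ell\to\infty$. The constant function is an eigenvector of the kinetic part of $h_j$, with eigenvalue $(k+jq)^2/2M$. The other kinetic eigenvalues differ from this by $2k_Pr(k+jq+k_Pr)/M$ with integer $r\ne0$, which is at least a constant times $\ell$ in modulus. The potential is bounded and has zero mean. Hence $h_j$ has an eigenvalue $(k+jq)^2/2M+O(1/\ell)$ with eigenfunction $1+O(1/\ell)$, and the rest of its spectrum recedes from this eigenvalue. Choose $b$ and $b'$ to be the bands of these eigenvalues for $j=0$ and $j=m$. Then $\mathcal E_j-(k+jq)^2/2M\to j(m-j)q^2/2M$, and
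\begin{equation}
\|\mathsf M(k)\|\ \longrightarrow\ \frac{(2M/q^2)^{m-1}}{[(m-1)!]^2}\ \ne0,
\end{equation}
which is the free-atom Bragg amplitude~\cite{mueller}.

Any pair of bands at any real $k$ can be continued to such a point by the loops above and by real translation. The $j$th resolvent is singular only where $F(\mathcal E_j)-2\cos[(k+jq)a]$ vanishes. This analytic function is nonzero at the high-energy point, so it vanishes identically on no branch. Therefore $\mathsf M$ continues meromorphically, and by the identity theorem it too vanishes identically on no branch. Its real zeros and poles are isolated, so there are finitely many in each Brillouin zone.

\section{Derivation of the multiphoton Rabi oscillations}

Here we prove Eqs.~(\ref{rabi}) and (\ref{rate}). We set $\Delta=1$ and $m_0=\lceil1/\Omega\rceil=m-d$. Constants $c>0$ and implied constants may depend on all fixed parameters, but not on $n$ or $g$. We take $k$ such that $D(k)<m\Omega$, $\mathcal M_m(k)\ne0$, and all $\chi_{bj}(k)$ and $(\tan\vartheta-\vartheta)/\pi$ are irrational. By the previous section, the last three conditions exclude only countably many $k$. Since $\Omega$ is not a threshold, $j\Omega<\Delta_j$ for $1\le j<m$. We can thus fix $0<\sigma<1/2$ such that
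\begin{equation}
j(\Omega+3\sigma)+4\sigma<\Delta_j\quad(1\le j<m),\qquad (m_0-1)(\Omega+2\sigma)<1-2\sigma .
\label{sigma}
\end{equation}

\subsection{Isolating the resonance}

As in Aubry--Andr\'e duality~\cite{aubry}, a state evolving from $|0,k\rangle$ has the form $\sum_je^{i(k+jq)x}v_j(x,t)$ with periodic $v_j$. Different $j$ share no plane waves, so the mean density is $\sum_j\|v_j\|^2$. This is the norm we use for Bloch states. The equation of motion is
\begin{equation}
i\dot v_j=h_jv_j+g\left(e^{-i\phi}v_{j-1}+e^{i\phi}v_{j+1}\right).
\end{equation}
Expanding in harmonics $e^{-iE_0(k)t-iN\omega t}$ gives the Floquet operator~\cite{sambe} $\mathcal H_0+g\mathcal V$ on sites $(j,N)$. On each site $\mathcal H_0=h_j-E_0(k)-N\omega$. The coupling $\mathcal V$ takes $(j,N)$ to $(j+1,N+r)$ with amplitude $J_r(K)$, and includes the adjoint process. Its norm is at most 2. The two resonant vectors are $\Psi_0=u_{0,k}$ on the site $(0,0)$ and $\Psi_1=u_{1,k+mq}$ on the site $(m,n)$. Their eigenvalues under $\mathcal H_0$ are $0$ and $\mu=D-n\omega$.

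Let $\mathcal V'$ keep only the terms with $|r|\le r_*=\lfloor(\Omega+\sigma)n/D\rfloor$. For the frequencies used below and large $n$, we have $\Omega+\sigma/2\le r_*\omega\le\Omega+2\sigma$. Shifting the contour in Bessel's integral gives $|J_r(K)|\le e^{K\sinh y-|r|y}$ for any $y>0$. Taking $y$ small,
\begin{equation}
\sum_{|r|>r_*}|J_r(K)|=O(e^{-cn}).
\label{tail}
\end{equation}
Thus $\|\mathcal V-\mathcal V'\|=O(e^{-cn})$ and $\|\mathcal V'\|\le3$. Let $\Lambda$ be the set of sites within $L=\lceil2mp'\rceil+4$ steps of $(0,0)$ or $(m,n)$, where a step changes $j$ by $\pm1$ and $N$ by at most $r_*$. Let $\mathcal H_\Lambda$ be the restriction of $\mathcal H_0+g\mathcal V'$ to $\Lambda$.

On $\Lambda$, $j$ is bounded and $N_*=\max|N|=O(n)$. Only a fixed finite set of pairs $(b,j)$ can therefore give eigenvalues of $\mathcal H_0$ in $[-1,1]$. At $\omega=D/n$ the eigenvalues are $\omega(n\chi_{bj}-N)$, with $\chi_{00}=0$ and $\chi_{1m}=1$. By equidistribution, there is a set of $n$ of density one for which each of the finitely many irrational numbers $n\chi_{bj}$ lies at least $1/\ln n$ from the integers. We restrict to these $n$ and define
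\begin{equation}
\gamma=\frac{D}{4n\ln n}.
\end{equation}
Throughout the window $|\omega-D/n|\le\gamma/N_*$ we have $|\mu|\le\gamma$, while all eigenvalues other than $0$ and $\mu$ have modulus at least $3\gamma$. On the circle $|z|=2\gamma$, the resolvent $\mathcal G=(z-\mathcal H_0)^{-1}$ on $\Lambda$ has norm at most $1/\gamma$. Since $p>3/2$, we have $6g/\gamma\le n^{-1/2}$ for large $n$.

\subsection{Reduction to two levels}

The spectral projector
\begin{equation}
\Pi=\oint_{|z|=2\gamma}\frac{dz}{2\pi i}\sum_{\ell\ge0}\mathcal G\,(g\mathcal V'\mathcal G)^\ell
\label{series}
\end{equation}
of $\mathcal H_\Lambda$ has rank two. Let $\mathsf S$ and $\mathsf A$ be the $2\times2$ matrices of $\Pi$ and $\mathcal H_\Lambda\Pi$ between $\Psi_0$ and $\Psi_1$. The series for $\mathsf A$ has an extra factor $z$ in the integrand. The vectors $(\tilde\Psi_0,\tilde\Psi_1)=(\Pi\Psi_0,\Pi\Psi_1)\,\mathsf S^{-1/2}$ are an orthonormal basis of the range of $\Pi$, in which $\mathcal H_\Lambda$ acts as~\cite{cloizeaux}
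\begin{equation}
H^\mathrm{eff}=\mathsf S^{-1/2}\mathsf A\,\mathsf S^{-1/2}.
\end{equation}
Every step changes $j$, so the diagonal elements have no first-order term. It follows that
\begin{equation}
\mathsf S_{00},\,\mathsf S_{11}=1+O(g^2/\gamma^2),\quad \mathsf A_{00}=O(g^2/\gamma),\quad \mathsf A_{11}=\mu+O(g^2/\gamma),\quad \mathsf S_{10}=O(g/\gamma),\quad \mathsf A_{10}=O(g).
\end{equation}
Hence $H^\mathrm{eff}_{11}-H^\mathrm{eff}_{00}=\mu+O(g^2/\gamma)$. This difference is continuous in $\omega$, and $\mu$ sweeps through $[-c\gamma,c\gamma]$ across the window. We fix $\omega$ at a zero of the difference. There $\mu=O(g^2/\gamma)=o(n^{-2})$.

Only the orders $\ell=m,m+2,\dots$ contribute to $\mathsf S_{10}$ and $\mathsf A_{10}$. To bound them, consider the interval $I=[\max E_0+\sigma,\ \min E_1-\sigma]$ inside the gap. Split each $\mathcal G$ into two parts, according to whether $E_0(k)+N\omega$ lies in $I$. The part inside $I$ has norm at most $2/\sigma$. A path from $\Psi_0$ to $\Psi_1$ starts below $I$ and ends above it, in energy steps of at most $\Omega+2\sigma$. By Eq.~(\ref{sigma}) it visits $I$ at least $m_0-1$ times. Summing over the $2^{\ell+1}$ choices of parts gives, uniformly in $\ell$,
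\begin{equation}
|\langle\Psi_1|\mathcal G(g\mathcal V'\mathcal G)^\ell|\Psi_0\rangle|=O\!\left((6g/\gamma)^\ell\,\gamma^{m_0-2}\right).
\end{equation}
The term $\ell=m$ equals $g^m\mathcal C(z)/[z(z-\mu)]$, where
\begin{equation}
\mathcal C(z)=\langle\Psi_1|\mathcal V'(\mathcal G\mathcal V')^{m-1}|\Psi_0\rangle .
\end{equation}
Its intermediate sites have $j=1,\dots,m-1$, so $\mathcal C$ is analytic inside the circle. Integration yields
\begin{equation}
\mathsf S_{10}=O(g^m\gamma^{-d-1}),\qquad \mathsf A_{10}=g^m\left[\mathcal C(\mu)+O(g^2\gamma^{-d-2})\right].
\end{equation}
We show next that $\mathcal C(\mu)=O(1)$. Since $\mathsf A_{00}$ and $\mathsf A_{11}$ are now $O(g^2/\gamma)$, and $2p>3+d$, it follows that
\begin{equation}
H^\mathrm{eff}_{10}=g^m\left[\mathcal C(\mu)+O(g^2\gamma^{-d-2})\right]=g^m\left[\mathcal C(\mu)+o(1/n)\right].
\label{h10}
\end{equation}

\subsection{Evaluation of the coupling}

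Written out, the coupling is
\begin{equation}
\mathcal C(\mu)=\sum_{\substack{r_1+\dots+r_m=n\\|r_i|\le r_*}}J_{r_1}(K)\cdots J_{r_m}(K)\,\mathcal T(r_1\omega,\dots,r_m\omega),
\label{Csum}
\end{equation}
with
\begin{equation}
\mathcal T(\nu)=\langle u_{1,k+mq}|(e_{m-1}-h_{m-1})^{-1}\cdots(e_1-h_1)^{-1}|u_{0,k}\rangle,\qquad e_j=E_0(k)+\mu+\nu_1+\dots+\nu_j .
\end{equation}
Suppose that $|\nu_i|<\Omega+3\sigma$, $|\sum_i\nu_i-D|<2\sigma$ and $|\mu|<\sigma$. Counting upward from the initial state and downward from the final state, Eq.~(\ref{sigma}) gives
\begin{equation}
\begin{aligned}
e_j&<E_0(k)+\Delta_j-\sigma\le E_1(k+jq)-\sigma,\\
e_j&>E_1(k+mq)-\Delta_{m-j}+\sigma\ge E_0(k+jq)+\sigma .
\end{aligned}
\end{equation}
Every $e_j$ thus lies in a gap of $h_j$, and $\mathcal T$ is smooth in this region, uniformly in $\mu$. Multiply $\mathcal T$ by a smooth cutoff supported in the region and equal to one where $|\nu_i|\le\Omega+2\sigma$ and $|\sum_i\nu_i-D|\le\sigma$. This does not change Eq.~(\ref{Csum}). We may then drop the restriction $|r_i|\le r_*$ at a cost $O(n^{m}e^{-cn})$, by Eq.~(\ref{tail}).

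Write the cut-off function as $\int\hat{\mathcal T}(y)e^{i\nu\cdot y}d^my$, with $\hat{\mathcal T}$ rapidly decreasing. The Jacobi--Anger expansion gives
\begin{equation}
\sum_{r_1+\dots+r_m=n}\ \prod_{l=1}^mJ_{r_l}(K)e^{ir_l\omega y_l}
=\int_0^{2\pi}\frac{d\theta}{2\pi}\exp\Big[-in\theta+iK\sum_{l=1}^m\sin(\theta+\omega y_l)\Big].
\end{equation}
Expand about the mean $\bar y$ of the $y_l$. The linear terms cancel, so the sum of sines differs from $m\sin(\theta+\omega\bar y)$ by at most $\omega^2|y|^2/2$. The integral therefore differs from $e^{in\omega\bar y}J_n(mK)$ by at most $\Omega\omega|y|^2/2$. Integrating against $\hat{\mathcal T}$, we find
\begin{equation}
\mathcal C(\mu)=J_n(mK)\,\mathcal T\!\left(\frac{n\omega}{m},\dots,\frac{n\omega}{m}\right)+O(1/n)=\mathcal M_m(k)J_n(mK)+O(1/n).
\label{Cfinal}
\end{equation}
The cutoff equals one at this point because $D<m\Omega$.

Finally, $mK=n\sec\vartheta+o(1/n)$ and $|J_n'|\le1$. Debye's formula for $J_n(n\sec\vartheta)$, which has error $O(n^{-3/2})$~\cite{watson}, then shows that Eq.~(\ref{debye}) holds with error $o(1/n)$. By equidistribution, its cosine exceeds $1/\ln n$ in modulus for a set of $n$ of density one. For these $n$ the main term of Eq.~(\ref{Cfinal}) is at least $c/(\sqrt n\ln n)$ in modulus and dominates the errors. Setting $\Gamma_n=|H^\mathrm{eff}_{10}|$ gives Eq.~(\ref{rate}) and the stated lower bound.

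\subsection{Return to the exact time evolution}

Only sites $L$ steps away from the resonant pair are coupled by $\mathcal V'$ to the outside of $\Lambda$. By Eq.~(\ref{series}), the components of $\tilde\Psi_{0,1}$ on these sites are $O((6g/\gamma)^L)$. The full Floquet operator therefore acts on $\tilde\Psi_{0,1}$ as $H^\mathrm{eff}$, up to residuals of norm
\begin{equation}
O\!\left((6g/\gamma)^L+e^{-cn}\right)=O(g^mn^{-2}).
\end{equation}
Regard $\tilde\Psi_{0,1}$ as periodic functions of time, and put
\[
\psi(t)=e^{-iE_0(k)t}\left[\beta_0(t)\tilde\Psi_0(t)+\beta_1(t)\tilde\Psi_1(t)\right],\qquad i\dot\beta=H^\mathrm{eff}\beta,\qquad \beta(0)=(1,0).
\]
The Floquet norm is the root mean square over a period. Duhamel's formula thus gives
\[
\|\psi(t)-U(t)\psi(0)\|=O\!\left((t+2\pi/\omega)\,g^mn^{-2}\right)=O(1/n)\qquad\text{for }0\le t\le ng^{-m}.
\]
The differences $\tilde\Psi_{0,1}-\Psi_{0,1}$ have Floquet norm $O(g/\gamma)$ and contain $O(n)$ harmonics. At each instant their norm is therefore $O(\sqrt n\,g/\gamma)=o(1)$. The diagonal elements of $H^\mathrm{eff}$ are equal, so $|\beta_1(t)|^2=\sin^2\Gamma_nt$. This proves Eq.~(\ref{rabi}).

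\section{Derivation of the bound on interband excitation}

Here we prove Eq.~(\ref{bound}). The argument applies both to normalizable states and to the Bloch-state norm used above. We may assume that $H_0$ is bounded. Replacing it by $\min(H_0,E_*)$ with large $E_*$ changes neither $P$ nor the $\Delta_j$, and the Dyson series shows that the propagators converge strongly as $E_*\to\infty$. We write $W=H-H_0$, $\mathcal LY=[H_0,Y]$, and $\epsilon=8g/\delta=2V_S/\delta<1$.

\subsection{Almost invariant subspaces}

Let $X(t)=QX(t)P$ be any smooth family of bounded operators, and define
\begin{equation}
R=\mathcal LX-i\dot X+(Q-X)W(P+X).
\label{R}
\end{equation}
We claim that
\begin{equation}
\|QU(t)P\|\le\|X(0)\|+\|X(t)\|+\int_0^t\|R(t')\|\,dt' .
\label{graph}
\end{equation}
Let $\tilde P$ be the orthogonal projector onto the range of $Z=P+X$, and let $\tilde Q=1-\tilde P$. This range is the graph of $X$, so $\|\tilde P-P\|\le\|X\|$. Also $\|\tilde Qv\|\le\|v-Zv\|=\|(Q-X)v\|$ for every $v$.

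The operator $\Xi=i\,d\tilde P/dt-[H,\tilde P]$ is anti-Hermitian and off-diagonal with respect to $\tilde P$, so $\|\Xi\|=\|\Xi\tilde P\|$. Differentiating $\tilde PZ=Z$ gives $\Xi Z=\tilde Q(i\dot Z-HZ)$, while direct substitution gives $(Q-X)(i\dot Z-HZ)=-R$. Since $\|Zv\|\ge\|v\|$ for $v$ in the range of $P$, we obtain $\|\Xi\|\le\|R\|$. Now $d(U^\dagger\tilde PU)/dt=-iU^\dagger\Xi U$, so $\|\tilde Q(t)U(t)\tilde P(0)\|\le\int_0^t\|R\|$. Replacing $\tilde P$ by $P$ at both ends proves Eq.~(\ref{graph}).

\subsection{Construction by a flow in imaginary time}

We seek $X$ in the form
\begin{equation}
X(t)=\sum_{|j|<m}e^{-ij\phi(t)}\xi_j(t),
\end{equation}
where $\xi_j=Q\xi_jP$ shifts the quasimomentum by $jq$. On such operators, $\|e^{-s\mathcal L}\xi_j\|\le e^{-s\Delta_{|j|}}\|\xi_j\|$ for $s\ge0$. Here we used $\Delta_{-j}=\Delta_j$, which holds because the bands are even.

Sequences of operators are multiplied by convolution, with $P$ and $Q$ placed at index zero. For $\lambda\ge1$ the norm $\|\xi\|_\lambda=\sum_j\lambda^{|j|}\|\xi_j\|$ is submultiplicative. Let $\mathsf w$ have the two entries $\mathsf w_{\pm1}=ge^{\pm iqx}$, and set $\mathcal N(\xi)=(Q-\xi)*\mathsf w*(P+\xi)$. Then $R=\sum_je^{-ij\phi}R_j$, where
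\begin{equation}
R_j=(\mathcal L-ju)\xi_j-i\partial_t\xi_j+\mathcal N(\xi)_j\quad(|j|<m),\qquad R_j=\mathcal N(\xi)_j\quad(|j|\ge m).
\label{Rj}
\end{equation}

For each real $t$, we solve
\begin{equation}
\partial_s\xi_j=[\mathcal L-ju(t+is)]\,\xi_j+\mathcal N(\xi)_j\quad(|j|<m),\qquad \xi(t,s=\tau)=0,
\label{flow}
\end{equation}
downward from $s=\tau$, and use the value at $s=0$ in $X$. By Eq.~(\ref{delta}), the linear part of this flow contracts at a rate of at least $\delta$. Hence
\begin{equation}
\|\xi(s)\|_\lambda\le\int_s^\tau e^{-\delta(s'-s)}\|\mathcal N(\xi(s'))\|_\lambda\,ds',\qquad
\|\mathcal N(\xi)\|_\lambda\le2g\lambda\,(1+\|\xi\|_\lambda)^2 .
\end{equation}
Take $1\le\lambda\le1/\epsilon$. As long as $\|\xi\|_\lambda\le1$, these inequalities give $\|\xi\|_\lambda<\epsilon\lambda\le1$. The solution therefore exists on all of $[0,\tau]$, obeys this bound, and is smooth in $t$. The choice $\lambda=1$ gives $\|X\|\le\epsilon$. The choice $\lambda=1/\epsilon$ gives $\|\mathcal N(\xi)\|_\lambda\le\delta$, and so
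\begin{equation}
\sum_{|j|\ge m}\|R_j\|\le\delta\,\epsilon^m .
\label{high}
\end{equation}

The remaining components of $R$ measure the failure of $\xi$ to be analytic in $t+is$. Define $\rho=(\partial_s-i\partial_t)\xi$. Comparing Eqs.~(\ref{Rj}) and (\ref{flow}) shows that $R_j=\rho_j(t,0)$ for $|j|<m$. The operator $\partial_s-i\partial_t$ annihilates $u(t+is)$. Applying it to Eq.~(\ref{flow}) therefore gives a homogeneous equation,
\begin{equation}
\partial_s\rho_j=[\mathcal L-ju(t+is)]\,\rho_j+\big[(Q-\xi)*\mathsf w*\rho-\rho*\mathsf w*(P+\xi)\big]_j .
\end{equation}
The last bracket has norm at most $8g\|\rho\|_1$. At $s=\tau$ both $\xi$ and $\partial_t\xi$ vanish, so $\rho_j=Q\mathsf w_jP$ and $\|\rho\|_1\le2g$. Gr\"onwall's inequality yields
\begin{equation}
\sum_{|j|<m}\|R_j\|\le2g\,e^{-(\delta-8g)\tau}.
\label{low}
\end{equation}
Inserting $\|X\|\le\epsilon$ and Eqs.~(\ref{high}) and (\ref{low}) into Eq.~(\ref{graph}), with $g=V_S/4$, proves Eq.~(\ref{bound}).

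\section{Estimate for the second plateau}

This section gives the estimate quoted in the main text and is not used in the proofs. We replace each well by an oscillator of frequency $\omega_0$ and set $\eta^2=4E_{R,S}/\omega_0$. The required matrix elements are
\[
\langle l|e^{iqx}|0\rangle=\frac{e^{-\eta^2/2}(i\eta)^l}{\sqrt{l!}},\qquad
\langle1|e^{iqx}|l\rangle=\frac{e^{-\eta^2/2}(i\eta)^{l-1}(l-\eta^2)}{\sqrt{l!}} .
\]
They give $|\mathcal M_1|=\eta e^{-\eta^2/2}$ and
\begin{equation}
|\mathcal M_2|=\left|\sum_{l\ge0}\frac{\langle1|e^{iqx}|l\rangle\langle l|e^{iqx}|0\rangle}{(1/2-l)\,\omega_0}\right|
=\frac{8\eta^3e^{-\eta^2}}{3\omega_0}\left(1-\frac{\eta^2}{5}+\frac{3\eta^4}{70}-\cdots\right).
\end{equation}
Following Ref.~\cite{raj}, we take $\omega_0\approx2\pi\times15$~kHz and $V_S=E_{R,S}\approx2\pi\times2.84$~kHz. Then $\eta^2\approx0.76$, $g|\mathcal M_1|\approx2\pi\times420$~Hz, and $g^2|\mathcal M_2|\approx2\pi\times24$~Hz. Multiplying these couplings by $J_{12}(7)\approx2.7\times10^{-3}$ and $J_{12}(14)\approx0.29$, respectively, gives the values in the main text.

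\end{document}
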